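# A short proof of Sudakov minoration for unconditional log-concave vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Sudakov minoration principle for unconditional log-concave random vectors, with an explicit constant. The argument combines the Prékopa–Leindler inequality, the minimax theorem and an entropy count.

## 1. Introduction

A random vector $X$ in $\mathbb R^d$ is *unconditional* if its law is invariant under changes of the coordinate signs. For a finite nonempty $T\subset\mathbb R^d$ put
$$W(T)=\mathbb E\max_{t\in T}\langle t,X\rangle .$$

**Theorem.** *Let $X$ be an unconditional log-concave random vector in $\mathbb R^d$, possibly degenerate. Let $P\ge1$ and $A>0$, and let $T\subset\mathbb R^d$ be a finite set with $|T|\ge e^P$ and*
$$\|\langle t-s,X\rangle\|_P\ge A\qquad\text{for all distinct } s,t\in T.$$
*Then $W(T)\ge 10^{-10}A$.*

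### Previous results

The Gaussian case is Sudakov's inequality. Talagrand proved the Bernoulli case [14] and the case of independent coordinates with densities $c_re^{-|x|^r}$, $r\ge1$ [15]. Latała [8] treated independent symmetric coordinates with log-concave tails. The question for general log-concave vectors was raised by Latała [10] and by Mendelson, Milman and Paouris [13]. For unconditional vectors, Latała [10] proved the inequality when $|T|\ge e^{P^2}$.

Bednorz, Martynek and Meller proved the Theorem, with an unspecified universal constant, first for negatively associated magnitudes [2] and then in general [3]. The argument of [3], which its authors present as a proof candidate, is the only earlier proof we know.

That argument takes three results as inputs: Bednorz's sparse binary reduction [1], Latała's description of moments [9], and Bernoulli minoration. It selects simultaneous witnesses, extracts a spread subfamily, and proves a concentration inequality by clipped triangular transport. It then applies this inequality to a softened Gibbs free energy and restores the signs by a graph argument.

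### What is new

The contribution is a simpler proof. It needs no binary reduction, simultaneous witnesses, spread subfamily, transport, regularization or free energy. We construct a covering of $T$ directly, using two short lemmas.

* **Deletion (Lemma 3).** Outside an event of probability $e^{-q}$, deleting $O(q)$ coordinates brings the expected supremum, conditioned on the magnitudes $|X_i|$, down to $O(W(T))$.
* **Counting (Lemma 4).** A down-closed family $\mathcal J$ fractionally half-covers at most $e^q|\mathcal J|^2$ sets of size at most $q$.

Deletion produces one small family of sets that captures the large coordinates of every $t\in T$, whichever not too unlikely vector of magnitudes is used to weigh them. The minimax theorem turns this into a single half-covered set for each $t$. We round $t$ to an integer vector on that set and count the outcomes.

Besides textbook facts on log-concave measures and entropy, we quote only the minimax theorem and the Prékopa–Leindler inequality. The two classical estimates we need, including Bernoulli minoration, are proved in Section 5. No result of [1, 2, 3, 9] is assumed.

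### Sources of ideas

The joint-tail bound (1) is essentially due to Bobkov and Nazarov [4], and the description of moments by joint tails is due to Latała [9]. An initial use of Bernoulli minoration to obtain sparsity appears in [1, 10]. Lemma 3 combines Maurey's approach to concentration [12] with the square-root substitution used by Klartag [7]. The logarithmic weights in Lemma 4, and their pairing with convex duality, are adapted from the prefix encoders of [2, 3]. Our proof of Lemma 1 is in the spirit of the Bayesian arguments of [16, 17].

## 2. Normalization and two classical estimates

Products, squares and inequalities of vectors are coordinatewise. We write $[d]=\{1,\dots,d\}$, $\mathbb R_+=[0,\infty)$, and $\mathbf 1_S$ for the indicator vector of $S\subset[d]$. Put
$$\rho(x)=\sum_i\min(|x_i|,x_i^2).$$

Delete the coordinates of $X$ that vanish almost surely. This does not change the process. The affine hull of the support is now a linear subspace that is invariant under sign changes and lies in no coordinate hyperplane, so it is the whole space. By Borell's theorem [5], $X$ has a log-concave density, which we may take to be unconditional.

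Write $X=\varepsilon Y$, where $Y=(|X_i|)_i$ and $\varepsilon$ is uniform on $\{-1,1\}^d$ and independent of $Y$. The density $f$ of $Y$ on $(0,\infty)^d$ is log-concave and nonincreasing in each coordinate. Its marginals have the same properties and are bounded. Rescale the coordinates of $X$, and those of $T$ inversely, so that the density of each $Y_i$ tends to $1$ at $0$. We keep this normalization throughout.

For $v\in\mathbb R_+^d$ let $Q(v)=\mathbb P(Y\ge v)$. This function is continuous, and it is log-concave by Prékopa's theorem. Since $Q(0)=1$, we have $Q(\theta v)\ge Q(v)^\theta$ for $0<\theta\le1$. Moreover,
$$\mathbb EY_i\ge\tfrac12,\qquad Q(v)\le \exp\Big(-\sum_i v_i\Big). \tag{1}$$
The first bound holds because the density of $Y_i$ is at most $1$. For the second, inclusion–exclusion and boundedness of the two-dimensional marginals give $Q(\theta v)=1-\theta\sum_iv_i+o(\theta)$. Now let $\theta\to0$ in $Q(v)\le Q(\theta v)^{1/\theta}$.

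It follows that, for $q>0$, the set
$$Z_q=\{v\in\mathbb R_+^d:\ Q(v)\ge e^{-q}\}$$
is compact and convex, contains $0$, and satisfies $\sum_iv_i\le q$ for all $v\in Z_q$.

The first estimate is Talagrand's Bernoulli minoration in covering form (see [14] and [11, Chapter 4]).

**Lemma 1.** *Let $m\ge1$, and let $U\subset\mathbb R^d$ be finite and nonempty with $\mathbb E\max_{u\in U}\langle u,\varepsilon\rangle\le m$. There is $U_0\subset U$ with $|U_0|\le e^{6m}$ such that every $u\in U$ satisfies $\rho(u-u')\le16m$ for some $u'\in U_0$.*

The second is a variant of the moment bounds in [4, 9].

**Lemma 2.** *Let $q,M\ge1$ and $r\in\mathbb R^d$. Suppose that $\rho(r)\le q$ and that $\sum_i(1+|r_i|)v_i\le Mq$ for all $v\in Z_q$. Then $\|\langle r,X\rangle\|_P\le2M(3q+P)$ for all $P\ge1$.*

## 3. Deletion and counting

The Prékopa–Leindler inequality states that if $F,G,H\ge0$ are measurable on $\mathbb R^d$ and $H(\frac{z+z'}2)^2\ge F(z)G(z')$ for all $z,z'$, then $(\int H)^2\ge\int F\int G$.

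**Lemma 3 (deletion).** *Let $b:\mathbb R_+^d\to\mathbb R_+$ be continuous, positively homogeneous and nondecreasing in each coordinate. Let $q>0$ satisfy $\mathbb E\,b(Y)\le q$, and put*
$$k(y)=\min\{|S|:\ S\subset[d],\ b(y\mathbf 1_{S^c})\le162q\}.$$
*Then $\mathbb E\,e^{k(Y)}\le2$.*

*Proof.* The vector $\sqrt Y$ has density $g(z)=f(z^2)\prod_i2z_i$ on $(0,\infty)^d$. Since $f$ is nonincreasing and log-concave,
$$f\Big(\big(\tfrac{z+z'}2\big)^2\Big)^2\ge f\Big(\tfrac{z^2+z'^2}2\Big)^2\ge f(z^2)f(z'^2).$$
Hence, with $S=\{i:z_i>9z_i'\}$,
$$g\Big(\frac{z+z'}2\Big)^2\ge g(z)g(z')\prod_i\frac{(z_i+z_i')^2}{4z_iz_i'}\ge e^{|S|}g(z)g(z').$$
Indeed, every factor in the product is at least $1$, and those with $i\in S$ are at least $25/9>e$.

If $b(z'^2)\le2q$, then $b(z^2\mathbf 1_{S^c})\le81\,b(z'^2)\le162q$, so $|S|\ge k(z^2)$. Prékopa–Leindler therefore applies to
$$F(z)=e^{k(z^2)}g(z),\qquad G(z)=\mathbf 1_{\{b(z^2)\le2q\}}\,g(z),\qquad H=g,$$
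all extended by zero outside $(0,\infty)^d$. It gives $\mathbb Ee^{k(Y)}\cdot\mathbb P(b(Y)\le2q)\le1$. The probability is at least $1/2$ by Markov's inequality. ∎

A family of subsets of $[d]$ is *down-closed* if it contains all subsets of its members. For a nonempty family $\mathcal J$, let
$$K_{\mathcal J}=\operatorname{conv}\{\mathbf 1_J:J\in\mathcal J\}.$$
We say that $\mathcal J$ *half-covers* a set $I$ if some $x\in K_{\mathcal J}$ has $x_i\ge1/2$ for all $i\in I$.

**Lemma 4 (counting).** *For $q\ge0$, a nonempty down-closed family $\mathcal J$ half-covers at most $e^q|\mathcal J|^2$ sets of size at most $q$.*

*Proof.* Let $N$ be the number of these sets, and let $I$ be one of them, chosen uniformly at random. Put
$$p_i=\mathbb P\big(i\in I\mid I\cap[i-1]\big).$$
Let $\tau_i=\log(1/p_i)$ if $i\in I$ and $\tau_i=0$ otherwise, and let $\tau=\sum_i\tau_i$. The chain rule for entropy, the bound $(1-p)\log\frac1{1-p}\le p$, and $\sum_i\mathbb Ep_i=\mathbb E|I|\le q$ give
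$$\log N=\sum_i\mathbb E\Big[p_i\log\frac1{p_i}+(1-p_i)\log\frac1{1-p_i}\Big]\le\mathbb E\tau+q. \tag{2}$$

For a fixed set $J$ let $M_J=\prod_{i\in J}(\mathbf 1_{\{i\in I\}}/p_i)$, with $0/0=0$. Given $I\cap[i-1]$, the factor with index $i$ has mean at most $1$, and the earlier factors are determined. Hence $\mathbb EM_J\le1$.

Since $I$ is half-covered, the maximum of $\sum_i\tau_ix_i$ over $x\in K_{\mathcal J}$ is at least $\tau/2$. It is attained at some $\mathbf 1_J$ with $J\in\mathcal J$. We may replace $J$ by $J\cap I\in\mathcal J$, and then $M_J=\exp(\sum_{i\in J}\tau_i)\ge e^{\tau/2}$. By Jensen's inequality,
$$e^{\mathbb E\tau/2}\le\mathbb Ee^{\tau/2}\le\sum_{J\in\mathcal J}\mathbb EM_J\le|\mathcal J|.$$
Together with (2), this proves the lemma. ∎

## 4. Proof of the Theorem

Given $T$, define
$$b(y)=\mathbb E_\varepsilon\max_{t\in T}\sum_i\varepsilon_it_iy_i. \tag{3}$$
This function is convex, positively homogeneous and even in each coordinate. It is therefore nonnegative and nondecreasing in each coordinate on $\mathbb R_+^d$. Also $\mathbb E\,b(Y)=W(T)$.

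We first cover sets on which $\rho$ is bounded.

**Proposition 5.** *Let $q\ge1$, and let $T\subset\mathbb R^d$ be finite and nonempty, with $W(T)\le q$ and $\rho(t)\le q$ for all $t\in T$. There is a map $n:T\to\mathbb Z^d$ taking at most $e^{1960q}$ values such that*
$$\|\langle t-n(t),X\rangle\|_P\le22000\,(3q+P)\qquad(t\in T,\ P\ge1).$$

*Proof.* Put $B_t=\{i:|t_i|\ge2\}$ and $B_t'=\{i:|t_i|\ge1\}$. Then
$$|B_t|\le|B_t'|\le\sum_{i\in B_t'}|t_i|\le q. \tag{4}$$
Let $L=5200$. Say that a family $\mathcal F$ of subsets of $[d]$ *serves* $y\in\mathbb R_+^d$ if for every $t\in T$ there is $J\in\mathcal F$ with
$$J\subset B_t\qquad\text{and}\qquad\sum_{i\in B_t\setminus J}|t_i|y_i\le Lq. \tag{5}$$
Let $k$ be the function from Lemma 3, for $b$ as in (3).

**Step 1. If $k(y)\le3q$, then some down-closed family of size at most $e^{975q}$ serves $y$.**

Choose $S$ with $|S|\le3q$ and $b(y\mathbf 1_{S^c})\le162q$. Apply Lemma 1 to $\{ty\mathbf 1_{S^c}:t\in T\}$ with $m=162q$. We obtain $T_0\subset T$ with $|T_0|\le e^{972q}$ such that every $t\in T$ has some $s\in T_0$ with
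$$\rho\big((t-s)y\mathbf 1_{S^c}\big)\le2592q.$$
Take the family of all subsets of the sets $S\cup B_s'$, $s\in T_0$. It has at most $2^{4q}e^{972q}\le e^{975q}$ members.

For $t$ and $s$ as above, let $J=B_t\cap(S\cup B_s')$. If $i\in B_t\setminus J$, then $i\notin S$ and $|s_i|<1\le|t_i|/2$. Using $|a|\le1+\min(|a|,a^2)$, we get
$$\sum_{i\in B_t\setminus J}|t_i|y_i\le2\sum_{i\in B_t\setminus S}|t_i-s_i|y_i\le2(q+2592q)\le Lq.$$

**Step 2. A single down-closed family $\mathcal J$ of size at most $e^{978q}$ serves every $v\in Z_q$.**

Fix an ordering of the finitely many families of subsets of $[d]$. If $k(y)\le3q$, let $\mathcal F(y)$ be the first family with the properties in Step 1. Otherwise let $\mathcal F(y)$ be empty. This choice is measurable, since each family serves a closed set of points. Define
$$\mathcal J=\{J\subset[d]:\ \mathbb P(J\in\mathcal F(Y))\ge e^{-3q}\}.$$
This family is down-closed, and $e^{-3q}|\mathcal J|\le\mathbb E|\mathcal F(Y)|\le e^{975q}$.

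Fix $v\in Z_q$ and $t\in T$. By Lemma 3,
$$\mathbb P\big(Y\ge v,\ k(Y)\le3q\big)\ge e^{-q}-2e^{-3q}\ge\tfrac12e^{-q}.$$
On this event some $J\in\mathcal F(Y)$ satisfies (5) with $y=Y$, and hence also with $y=v$. The set $B_t$ has at most $2^q$ subsets. So one of the sets satisfying (5) with $y=v$ belongs to $\mathcal F(Y)$ with probability at least $2^{-q-1}e^{-q}\ge e^{-3q}$. That set is in $\mathcal J$.

**Step 3. For each $t\in T$ there is a set $I_t\subset B_t$, half-covered by $\mathcal J$, such that**
$$\sum_{i\in B_t\setminus I_t}|t_i|v_i\le2Lq\qquad\text{for all }v\in Z_q. \tag{6}$$

The function $\Phi(x,v)=\sum_{i\in B_t}(1-x_i)|t_i|v_i$ is affine in each variable. The sets $K_{\mathcal J}$ and $Z_q$ are nonempty, compact and convex. By the minimax theorem and Step 2,
$$\min_{x\in K_{\mathcal J}}\max_{v\in Z_q}\Phi(x,v)=\max_{v\in Z_q}\min_{x\in K_{\mathcal J}}\Phi(x,v)\le Lq.$$
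Take a minimizer $x$ on the left and put $I_t=\{i\in B_t:x_i\ge1/2\}$. All terms of $\Phi$ are nonnegative, and $1-x_i>1/2$ on $B_t\setminus I_t$. This gives (6).

**Step 4. Rounding.**

Let $n(t)$ be the vector $t\mathbf 1_{I_t}$ with each coordinate rounded towards zero to an integer. By (4), $|I_t|\le q$ and $\|n(t)\|_1\le q$. By Lemma 4 there are at most $e^q|\mathcal J|^2\le e^{1957q}$ different sets $I_t$. For each such set $I$,
$$\big|\{n\in\mathbb Z^I:\|n\|_1\le q\}\big|\le\sum_{n\in\mathbb Z^I}2^{\,q-\|n\|_1}=2^q3^{|I|}\le6^q.$$
So $n(t)$ takes at most $e^{1960q}$ values.

Let $r=t-n(t)$. Then $|r_i|\le|t_i|$ for all $i$, so $\rho(r)\le q$. Also $|r_i|\le2$ outside $B_t\setminus I_t$. By (6), for $v\in Z_q$,
$$\sum_i(1+|r_i|)v_i\le3\sum_iv_i+2Lq\le11000q.$$
Lemma 2 with $M=11000$ completes the proof. ∎

*Proof of the Theorem.* Write $W=W(T)$. Take distinct $s,t\in T$ and put $\xi=\langle t-s,X\rangle$. Then
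$$W\ge\mathbb E\max(\langle s,X\rangle,\langle t,X\rangle)=\tfrac12\mathbb E|\xi|.$$
The variable $\xi$ is symmetric and log-concave, so the case $d=1$ of (1) gives
$$A\le\|\xi\|_P\le2\,\Gamma(P+1)^{1/P}\,\mathbb E|\xi|\le4PW.$$
This shows that $W>0$, and it proves the Theorem for $P\le32000$.

Now let $P>32000$ and put $q=P/2000>16$. Multiply $T$ and $A$ by a common factor so that $W=q/32$. By (1), monotonicity of $b$ and Jensen's inequality,
$$\mathbb E\max_{t\in T}\langle t,\varepsilon\rangle=b(\mathbf 1_{[d]})\le2b(\mathbb EY)\le2W=q/16.$$
By Lemma 1, $T$ is a union of at most $e^q$ sets of the form $T_s=\{t\in T:\rho(t-s)\le q\}$ with $s\in T$. Since $X$ is centered, $W(T_s-s)\le W\le q$. So Proposition 5 applies to each translate $T_s-s$.

Consequently $T$ is covered by at most $e^{1961q}<e^P$ balls of radius $22000(3q+P)$ in the norm $t\mapsto\|\langle t,X\rangle\|_P$. Two distinct points of $T$ lie in the same ball. Therefore
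$$A\le44000(3q+P)=44000\cdot2003\cdot32\,W\le10^{10}W.\qquad∎$$

## 5. Proofs of the classical estimates

*Proof of Lemma 1.* Let $U_0\subset U$ be maximal subject to $\rho(u-u')>16m$ for distinct $u,u'\in U_0$. It suffices to show that $|U_0|\le e^{6m}$.

Let $u$ be uniform on $U_0$, and put $\chi(a)=\max(-1,\min(a,1))$. We construct random signs $\varepsilon_1,\dots,\varepsilon_d$, correlated with $u$, one at a time. Let $\nu_i$ be the conditional law of $u_i$ given $\varepsilon_{<i}=(\varepsilon_1,\dots,\varepsilon_{i-1})$. Given $(u,\varepsilon_{<i})$, draw $\varepsilon_i\in\{-1,1\}$ with mean
$$g_i=\int\chi(u_i-a)\,\nu_i(da).$$
Since $\chi$ is odd, $\mathbb E[g_i\mid\varepsilon_{<i}]=0$. Thus $\varepsilon$ is uniform on $\{-1,1\}^d$, and so $\mathbb E\langle u,\varepsilon\rangle\le m$.

Given $(u,\varepsilon)$, draw $\hat u$ from $\nu_1\otimes\dots\otimes\nu_d$, a law that depends only on $\varepsilon$. Conditionally on $\varepsilon_{<i}$, the variables $u_i$ and $\hat u_i$ are independent with law $\nu_i$. Exchanging them gives
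$$\mathbb E\,u_i\varepsilon_i=\mathbb E\,u_i\chi(u_i-\hat u_i)=\tfrac12\,\mathbb E\,(u_i-\hat u_i)\chi(u_i-\hat u_i).$$
Since $a\chi(a)=\min(|a|,a^2)$, summing over $i$ yields
$$\mathbb E\rho(u-\hat u)\le2m. \tag{7}$$

Write $\mathrm{MI}$ for mutual information. The conditional probability of $\varepsilon$ given $u$ is $2^{-d}\prod_i(1+\varepsilon_ig_i)$. By the data processing inequality,
$$\mathrm{MI}(u;\hat u)\le\mathrm{MI}(u;\varepsilon)=\sum_i\mathbb E\log(1+\varepsilon_ig_i)\le\sum_i\mathbb E\,\varepsilon_ig_i=\sum_i\mathbb Eg_i^2.$$
Jensen's inequality gives $\mathbb Eg_i^2\le\mathbb E\chi(u_i-\hat u_i)^2$, and $\chi(a)^2\le a\chi(a)$. So (7) implies $\mathrm{MI}(u;\hat u)\le2m$.

By (7) again, $\rho(u-\hat u)\le4m$ with probability at least $1/2$. Since $\rho(x+y)\le2\rho(x)+2\rho(y)$, at most one $u'\in U_0$ satisfies $\rho(u'-\hat u)\le4m$. Thus $u$ can be recovered from $\hat u$ with error probability at most $1/2$. Fano's inequality [6, Chapter 2] gives
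$$\mathrm{MI}(u;\hat u)\ge\tfrac12\log|U_0|-\log2.$$
Hence $|U_0|\le4e^{4m}\le e^{6m}$. ∎

*Proof of Lemma 2.* Put $w_i=(1+|r_i|)/M$, so that $\langle w,v\rangle\le q$ on $Z_q$. We claim that
$$Q(v)\le e^{\,q-\langle w,v\rangle}\qquad(v\in\mathbb R_+^d). \tag{8}$$
This is clear if $v\in Z_q$ or $Q(v)=0$. Otherwise $Q(v)=e^{-\lambda q}$ with $\lambda>1$. Then $v/\lambda\in Z_q$, so $\langle w,v\rangle\le\lambda q$, and (8) follows.

Let $\alpha_1,\dots,\alpha_d$ be nonnegative integers. Set $v_i=0$ when $\alpha_i=0$, and integrate (8) against $\alpha_iv_i^{\alpha_i-1}dv_i$ in each remaining coordinate. This gives
$$\mathbb E\prod_iY_i^{\alpha_i}\le e^q\prod_i\alpha_i!\,w_i^{-\alpha_i}.$$

Let $\xi=\langle r,X\rangle/(2M)$ and $a_i=(r_i/(2Mw_i))^2$, so that $a_i\le\frac14\min(1,r_i^2)$. Averaging over the signs and expanding in power series,
$$\mathbb Ee^{\xi}=\mathbb E\prod_i\cosh\frac{r_iY_i}{2M}\le e^q\prod_i\frac1{1-a_i}\le\exp\Big(q+2\sum_ia_i\Big)\le e^{2q}.$$
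By symmetry, $\mathbb Ee^{|\xi|}\le2e^{2q}\le e^{3q}$. Since $x_+^P\le P^Pe^x$ for every real $x$, we get $\mathbb E(|\xi|-3q)_+^P\le P^P$. Therefore $\|\xi\|_P\le3q+P$. ∎
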